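# Whittaker coefficients of metaplectic Eisenstein series for arbitrary parabolic subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brubaker and Friedberg expressed the Whittaker coefficients of metaplectic Eisenstein series induced from cominuscule maximal parabolic subgroups as Dirichlet series of exponential sums. We prove such a formula for every parabolic subgroup of every split reductive group. We evaluate all its coefficients as finite sums of products of Gauss sums, indexed by alcove walks. We also show that branching for the dual group controls the support of the coefficients. For cominuscule parabolics this proves the cancellation that Brubaker and Friedberg found for $GL_4$ and expected in general.

## 1. Known results and what is new

The main theorem of Brubaker and Friedberg [BF, Theorem 4.1] concerns an Eisenstein series on an $n$-fold cover, induced from a *cominuscule* maximal parabolic (one with abelian unipotent radical). It writes each Whittaker coefficient as a Dirichlet series built from exponential sums and Whittaker coefficients of the inducing data. The groups $E_8$, $F_4$ and $G_2$ have no such parabolic.

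They prove that the exponential sums are twisted multiplicative. The prime-power sums $S_{\ell,\lambda}$ are indexed by Lusztig data $\ell$ and a dominant coweight $\lambda$. They evaluate these sums for generic $\ell$, and completely for $GL_2\times GL_2\subset GL_4$. In that example infinitely many $S_{\ell,\lambda}$ are nonzero, but they cancel in weight spaces outside the crystal $B(\lambda+\rho)$ [BF, Proposition 10.3]. The introduction to [BF] anticipates a similar cancellation for all cominuscule parabolics.

The other general results that I know concern the Borel subgroup.

- Globally, type $A$ is treated in [BBF1] and odd orthogonal groups in [FZ]. Chen [Ch] treats the first Whittaker coefficient for simply connected groups whose metaplectic dual root datum is adjoint.
- Locally, the spherical Whittaker function is computed in [CO, Mc2, PP]. Saied [Sa] gives a related alcove walk formula for $GL_r$.
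- McNamara [Mc1] expands this function over Lusztig data. Leslie [Le] shows that for $G_2$ infinitely many terms outside $B(\lambda+\rho)$ are nonzero, and analyses their cancellation for $n=1$.

Alcove walks for Levi branching, without covers or Whittaker characters, appear in [Ha, Wa].

This paper proves three theorems, valid for all split reductive groups, all parabolics and all $n$.

- **Theorem A** is the Dirichlet series formula, with twisted multiplicativity. It removes the hypotheses "maximal" and "cominuscule" from [BF].
- **Theorem B** evaluates every coefficient in terms of Gauss sums, with no genericity assumption.
- **Theorem C** bounds the support by the branching rule for $V(\lambda+\rho)$. It implies the cancellation expected in [BF].

To my knowledge, Theorems B and C are new even for general cominuscule parabolics in type $A$. For the Borel subgroup, Theorem B is another expression for a known function.

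The proofs use several existing ideas. These are Iwahori–Whittaker averaging (compare [CS, GGK]), folding of galleries [GL, PRS], and the passage from Levi branching to tensor products [HKM]. The one deep external input is a theorem of Kapovich and Millson, stated in §5.

## 2. Statements

### 2.1. Notation

Let $F$ be a number field containing the $2n$-th roots of unity, and fix $\mu_n\subset\mathbb C^\times$. Let $G$ be a split connected reductive group with maximal torus $T$, roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$ and Chevalley system $(e_\beta)$. Let $U,\bar U$ be the positive and negative maximal unipotent subgroups.

Let $P=MN$ be **any** standard parabolic, and let $\bar P=M\bar N$ be its opposite. We induce from $\bar P$. Let $I_M$ index the simple roots of $M$, and let $\Phi_N$ be the set of roots of $N$. Put
$$U_M=U\cap M,\qquad U'=U_M\bar N,\qquad \Psi=\Phi_M^+\cup(-\Phi_N),\qquad W^M=\{w\in W:w^{-1}\Phi_M^+\subset\Phi^+\}.$$
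Thus $\Psi$ is a positive system with unipotent group $U'$.

Let $\widetilde G_{\mathbb A}$ be an $n$-fold Brylinski–Deligne cover with quadratic form $Q$. Put $Q_\beta=Q(\beta^\vee)$, $Q_i=Q_{\alpha_i}$ and $B_{ij}=Q_i\langle\alpha_i,\alpha_j^\vee\rangle$. Fix a nontrivial character $\psi$ of $\mathbb A/F$.

Let $S$ be a finite set of places containing the archimedean places and those dividing $n$. Take $S$ large enough that:

- the ring $\mathfrak o$ of $S$-integers is principal;
- $\psi_v$ has conductor $\mathcal O_v$ for $v\notin S$;
- the cover splits over $K^S=\prod_{v\notin S}G(\mathcal O_v)$.

Measures give volume one to $F_S/\mathfrak o$ and to each $\mathcal O_v$, $v\notin S$.

We use the following standard facts [Ma, BD, MW]. The cover splits over $G(F)$. Unipotent subgroups lift canonically, compatibly with conjugation and with the splittings over $G(F)$ and $K^S$. In a local cover put
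$$w_\beta(x)=e_\beta(x)e_{-\beta}(-x^{-1})e_\beta(x),\qquad h_\beta(x)=w_\beta(x)w_\beta(-1),\qquad h_i=h_{\alpha_i}.$$
Then $w_\beta(x)=w_{-\beta}(-x^{-1})=w_\beta(-x)^{-1}$, and
$$h_\beta(x)h_\beta(y)=(x,y)^{Q_\beta}h_\beta(xy),\qquad h_i(x)h_j(y)=(x,y)^{B_{ij}}h_j(y)h_i(x).\tag{1}$$

We normalize the Hilbert symbol at a prime $p$ of $\mathfrak o$ so that $(p,c)=\left(\frac cp\right)$ for local units $c$. The opposite normalization replaces $Q$ by $-Q$. Since $-1$ is an $n$-th power, $(-1,x)=(x,x)=1$.

Let $\widetilde G_S$ be the cover of $G(F_S)$. An element $\gamma\in G(\mathfrak o)\subset\widetilde G_{\mathbb A}$ factors as $\iota(\gamma)\gamma^S$, with $\iota(\gamma)\in\widetilde G_S$ and $\gamma^S\in K^S$. The map $\iota$ is the Kubota splitting.

### 2.2. The local coefficient

Fix a prime element $p\in\mathfrak o$, with place $v$ and norm $q$. Put $K=G(\mathcal O_v)\subset\widetilde G_v$.

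Let $\mathfrak a$ be the real span of the coroots. Identify $\lambda\in\mathbb Z_{\ge0}^r$ with the element of $\mathfrak a$ satisfying $\langle\alpha_i,\lambda\rangle=\lambda_i$. Writing $u_i$ for the simple root coordinates of $u\in U(F_v)$, put
$$\theta(u)=\overline{\psi_v}\Big(\sum_i p^{\lambda_i}u_i\Big).$$
Let $\theta'$ be the character of $U'(F_v)$ that equals $\theta$ on $U_M$ and is trivial on $\bar N$.

For $\mu=\sum\mu_i\alpha_i^\vee$ in the coroot lattice, put $t_\mu=\prod_i h_i(p^{\mu_i})$. If $\lambda-\mu$ is $M$-dominant, then $\theta'$ is trivial on $U'\cap t_\mu^{-1}Kt_\mu$. We may therefore define a function on $\widetilde G_v$ by
$$\varphi_\mu(\zeta u' t_\mu^{-1}\kappa)=\zeta\,\theta'(u')^{-1}\qquad(\zeta\in\mu_n,\ u'\in U'(F_v),\ \kappa\in K),$$
and by zero elsewhere. Set
$$H_p(\mu;\lambda)=\int_{N(F_v)}\varphi_\mu(x)\theta(x)\,dx.\tag{2}$$
If $\lambda-\mu$ is not $M$-dominant, set $H_p(\mu;\lambda)=0$.

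By the Iwasawa decomposition, $N(F_v)/N(\mathcal O_v)$ is the disjoint union of the sets $X(\mu)$ of cosets lying in $\mu_nU't_\mu^{-1}K$. Each $X(\mu)$ is finite, and $X(0)$ is the trivial coset. These two facts follow from the Gindikin–Karpelevich formula for $U'$ and its opposite, which contains $N$. So (2) is a finite exponential sum, and $H_p(0;\lambda)=1$.

### 2.3. The global formula

For $m\in(\mathfrak o\setminus0)^r$ put $\psi_m(u)=\psi(\sum m_iu_i)$. Let $f$ be a continuous genuine function on $\widetilde G_S$, left invariant under $\bar N(F_S)$ and $\iota(M(\mathfrak o))$. Suppose that
$$E(g)=\sum_{\gamma\in\bar P(\mathfrak o)\backslash G(\mathfrak o)}f(\iota(\gamma)g)$$
converges absolutely and locally uniformly. This includes sections induced from automorphic forms on the cover of $M$, in the usual range of convergence.

For $m'\in\mathfrak o^{I_M}$, define the Whittaker coefficient of the inducing data by
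$$f_{m'}(g)=\int_{U_M(\mathfrak o)\backslash U_M(F_S)}f(ug)\overline{\psi_{m'}(u)}\,du.$$
For $C\in(F^\times)^r$ put
$$\tau_S(C)=h_1(C_1)\cdots h_r(C_r)\in\widetilde G_S,\qquad m(C)_j=m_j\prod_iC_i^{-\langle\alpha_j,\alpha_i^\vee\rangle}\quad(j\in I_M).$$

**Theorem A.** *We have*
$$\int_{U(\mathfrak o)\backslash U(F_S)}E(ug)\overline{\psi_m(u)}\,du=\sum_C H(C;m)\int_{N(F_S)}f_{m(C)}\big(\tau_S(C)xg\big)\overline{\psi_m(x)}\,dx.\tag{3}$$
*Here $C$ runs over representatives of $((\mathfrak o\setminus0)/\mathfrak o^\times)^r$ for which $m(C)$ is integral. The coefficients are*
$$H(C;m)=\prod_{p\mid C_1\cdots C_r}\xi_p\,H_p(\mu;\lambda),\tag{4}$$
*where at each $p$ we write $C_i=p^{\mu_i}C_i^\circ$ and $m_i=p^{\lambda_i}m_i^\circ$, with $C_i^\circ,m_i^\circ$ prime to $p$, and*
$$\xi_p=\prod_i\left(\frac{C_i^\circ}{p}\right)^{\mu_iQ_i}\left(\frac{m_i^\circ}{p}\right)^{-\mu_iQ_i}\ \prod_{i<j}\left(\frac{C_j^\circ}{p}\right)^{\mu_iB_{ij}}.$$

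Formula (4) expresses twisted multiplicativity in both $C$ and $m$.

For a section twisted by $\delta_{\bar P}^{\,s}$, the term $C$ carries the factor
$$\prod_i|C_i|^{-s\langle2\rho_N,\alpha_i^\vee\rangle},\qquad 2\rho_N=\sum_{\beta\in\Phi_N}\beta.$$
Thus (3) is a Dirichlet series, and it inherits the continuation and functional equations of the Eisenstein series [MW]. The integral in (3) is the one in [BF, Theorem 4.1]. Its evaluation there on special test vectors does not use the cominuscule hypothesis.

### 2.4. Evaluation of the coefficients

Put $\Lambda=\lambda+\rho$, where $\langle\alpha_i,\rho\rangle=1$ for all $i$. Let
$$A_0=\{y\in\mathfrak a:0<\langle\beta,y\rangle<1\text{ for all }\beta>0\},\qquad \mathcal C_M=\{y:\langle\alpha_i,y\rangle>0\text{ for }i\in I_M\}.$$

Fix a minimal gallery of alcoves $A_0,A_1,\dots,A_L=\Lambda-A_0$. Its $j$-th step crosses a wall $\langle\beta_j,y\rangle=k_j$ with $\beta_j>0$. Every pair $(\beta,k)$ with $\beta>0$ and $0<k<\langle\beta,\Lambda\rangle$ occurs exactly once. Let $r_j$ be the reflection in the $j$-th wall, and put
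$$b_j=Q_{\beta_j}\big(\langle\beta_j,\Lambda\rangle-k_j\big),\qquad L_N=\sum_{\beta\in\Phi_N}\big(\langle\beta,\Lambda\rangle-1\big).$$

Consider sequences $z_0,\dots,z_L$ in the affine Weyl group with $z_0\in W$ and $z_j\in\{z_{j-1},z_{j-1}r_j\}$. We use the following terms.

- Step $j$ is a *crossing* if $z_j=z_{j-1}$, and a *fold* otherwise.
- Step $j$ is *ascending* if the linear part of $z_{j-1}$ sends $\beta_j$ into $\Psi$, and *descending* otherwise.
- A fold is a *boundary fold* if $z_{j-1}$ sends the $j$-th wall to a wall of $\mathcal C_M$. Otherwise it is *interior*.

The sequence is an **$M$-walk** if all its folds are descending and every alcove $z_jA_j$ lies in $\mathcal C_M$. Its *endpoint* is $z_L\Lambda$.

Define Gauss sums
$$\mathfrak g(b)=\sum_{c\in(\mathfrak o/p)^\times}\left(\frac cp\right)^b\overline{\psi_v}(c/p),\qquad \mathfrak g_w=\prod_{\beta>0,\ w\beta<0}\mathfrak g\big(Q_\beta\langle\beta,\Lambda\rangle\big).$$
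Give step $j$ the weight
$$\mathrm{wt}_j=\begin{cases}1&\text{for an ascending crossing},\\ q^{-1}&\text{for a descending crossing},\\ (1-q^{-1})\,\mathbf 1_{n\mid b_j}&\text{for an interior fold},\\ q^{-1}\mathfrak g(-b_j)&\text{for a boundary fold}.\end{cases}$$

**Theorem B.** *If $\lambda-\mu$ is $M$-dominant, then*
$$H_p(\mu;\lambda)=q^{L_N}\sum_{(z_0,\dots,z_L)}\mathfrak g_{z_0}\prod_{j=1}^L\mathrm{wt}_j,$$
*where the sum is over $M$-walks with endpoint $\Lambda-\mu$.*

In particular, $H_p(\mu;\lambda)$ is an integer polynomial in $q^{\pm1}$ and the Gauss sums, and this polynomial does not depend on $p$.

### 2.5. The support

Let $V(\xi)$ be the irreducible representation with extremal weight $\xi$ of the semisimple Lie algebra with roots $\Phi^\vee$. Let $V_M(\nu)$ be the irreducible representation of highest weight $\nu$ of its Levi subalgebra dual to $M$.

Let $k_\Phi$ be the least common multiple of the coefficients of the highest roots of the components of $\Phi$. Say that $M$ has *cominuscule type* if its diagram is obtained by successively deleting simple roots, each having coefficient one in the highest root of its current component. This includes every cominuscule maximal parabolic, and every parabolic in type $A$.

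**Theorem C.** *Put $k=1$ if $M$ has cominuscule type, and $k=k_\Phi$ otherwise. If $H_p(\mu;\lambda)\ne0$, then $V_M(k(\Lambda-\mu))$ occurs in $V(k\Lambda)$.*

**Corollary D.** *Let $P$ be a cominuscule maximal parabolic, with the roots $\gamma_i$ of $N$ ordered as in [BF]. Suppose that no Lusztig datum $\ell$ with $\sum\ell_i\gamma_i^\vee=\mu$ belongs to $B(\lambda+\rho)$. Then*
$$\sum_{\ell:\ \sum\ell_i\gamma_i^\vee=\mu}S_{\ell,\lambda}=0.$$

The next corollary shows that all $M$-dominant extremal weights occur in the support. It extends the "stable" formula of [BBF2] to parabolic Eisenstein series.

**Corollary E.** *For $w\in W^M$,*
$$H_p(\Lambda-w\Lambda;\lambda)=q^{L_N-L_w}\mathfrak g_w\neq0,\qquad L_w=\sum_{\beta>0,\ w\beta\in\Phi_N}\big(\langle\beta,\Lambda\rangle-1\big).$$
*If $n$ divides none of the $b_j$, these are the only nonzero values.*

For example, take $E_7\subset E_8$, $Q_\beta=1$, $\lambda=0$ and $n\ge29$. Then exactly $240$ local coefficients are nonzero.

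## 3. Local preliminaries

In §§3–5 we work over $F_v$, and write $\mathcal O=\mathcal O_v$, $U=U(F_v)$, and so on. Put $\chi(c)=(p,c)$ and $\mathbf e(c)=\overline{\psi_v}(c/p)$. The character $\chi$ of $\mathbb F_q^\times$ has order $n$, and $\chi(-1)=1$. We always lift $T(\mathcal O)$ as a subgroup of $K$.

An affine root $a=(\beta,k)$ is the function $a(y)=k-\langle\beta,y\rangle$ on $\mathfrak a$. Put
$$x_a(c)=e_\beta(cp^{a(\Lambda)}),\qquad w_a(c)=w_\beta(cp^{a(\Lambda)}).$$
Then $x_a(\mathcal O)\subset K$ exactly when $a(\Lambda)\ge0$. In these coordinates, $K$ is attached to the vertex $\Lambda$.

For $\beta>0$, $k\ge0$ and $c\in\mathcal O$,
$$\theta(x_{(\beta,k)}(c))=\begin{cases}\mathbf e(c)&\text{if }\beta\text{ is simple and }k=0,\\ 1&\text{otherwise.}\end{cases}\tag{5}$$

**Lemma 1.** *For $a=(\beta,k)$ and $c,c'\in\mathcal O^\times$,*
$$x_a(c)=x_{-a}(c^{-1})\,w_a(c)\,x_{-a}(c^{-1}),\tag{6}$$
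$$w_a(c')^{-1}w_a(c)\in\chi(c/c')^{-Q_\beta a(\Lambda)}\,T(\mathcal O).\tag{7}$$

*Proof.* Equation (6) is the identity $w_a(c)=w_{-a}(-c^{-1})$.

For (7), put $d=a(\Lambda)$. The left side is $h_\beta(-c'p^d)h_\beta(-cp^d)^{-1}$. By (1) this equals
$$(c'/c,-cp^d)^{-Q_\beta}h_\beta(c'/c)=\chi(c'/c)^{dQ_\beta}h_\beta(c'/c).$$
Finally, $h_\beta(c'/c)$ lies in $K$, because it is a product of integral unipotent elements. ∎

**Lemma 2.** *There is a subgroup $\mathcal N\subset\widetilde G_v$ with a homomorphism $\dot z\mapsto z$ onto the affine Weyl group, having the following properties.*

1. *Each $w_a(1)$ lies in $\mathcal N$ and maps to the reflection in the wall $a=0$.*
2. *We have $\dot z\,x_a(c)\,\dot z^{-1}=x_{za}(\pm c)$, where $za=a\circ z^{-1}$. The sign is the same for $a$ and $-a$.*
3. *We have $\dot z\in t_{z\Lambda-\Lambda}K$, with no additional root of unity.*

*Proof.* Since $(p,p)=1$, equation (1) shows that $\mu\mapsto t_\mu$ is a homomorphism. Conjugating the unipotent factors of $w_{\alpha_i}(1)$ by $h_j(x)^{-1}$ gives
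$$w_{\alpha_i}(1)\,h_j(x)\,w_{\alpha_i}(1)^{-1}=h_j(x)\,h_i\big(x^{-\langle\alpha_i,\alpha_j^\vee\rangle}\big).$$
Hence the group $\mathcal W\subset K$ generated by the $w_{\alpha_i}(1)$ normalizes $\{t_\mu\}$. Let $\mathcal N=\{t_\mu\}\mathcal W$.

This group contains $w_{\alpha_i}(\pm p^d)=(h_i(p^d)w_{\alpha_i}(1))^{\pm1}$. Conjugation by $\mathcal W$ shows that it contains all $w_\beta(\pm p^d)$.

If $\sigma\in\mathcal W$ lies over $w\in W$, send $t_\mu\sigma$ to the affine map $y\mapsto\Lambda+\mu+w(y-\Lambda)$. Assertion 3 is then immediate. The remaining assertions are the usual Chevalley relations in $G$, because unipotent lifts are compatible with conjugation. ∎

For an alcove $A$, let $J_A$ be the pro-unipotent Iwahori subgroup generated by $T(1+p\mathcal O)$ and the groups $x_a(\mathcal O)$ with $a>0$ on $A$. Its pro-order is prime to $n$. It and its closed subgroups therefore lift uniquely to the cover. By uniqueness, these lifts are compatible with conjugation, with $K$, and with the unipotent lifts.

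We have the Iwahori factorization
$$J_A=(J_A\cap U)(J_A\cap T\bar U),$$
also valid in the opposite order. If $\langle\beta,y\rangle<\langle\beta,\Lambda\rangle$ on $A$ for all $\beta>0$, then
$$J_A\cap T\bar U\subset K.\tag{8}$$
Indeed, if $(-\beta,k)$ is positive on $A$, it is positive at $\Lambda$. This applies to $J^+=J_{-A_0}$. By minimality of the gallery, it also applies to every $J_j=J_{A_j}$. Moreover, $J_L\subset K$.

Let $K_0=p^{-\Lambda}G(\mathcal O)p^\Lambda$, where $p^\Lambda$ acts through the adjoint group. Put $U_0=U\cap K_0$ and $N_0=N\cap K_0$. The reduction map $K_0\to G(\mathbb F_q)$ sends $x_{(\beta,0)}(c)$ to $e_\beta(c\bmod p)$. The groups $J^+$ and $J_0$ are the inverse images of $U(\mathbb F_q)$ and $\bar U(\mathbb F_q)$ respectively.

By (5), the character $\theta|_{U_0}$ factors through reduction. It therefore extends to a character $\theta$ of $J^+$ that is trivial on $J^+\cap T\bar U$.

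Put $\dot s_i=w_{(\alpha_i,0)}(1)$. For $w\in W$, let $\dot w\in\mathcal N$ be the product of these elements along a reduced word. It lies over $K_0$.

## 4. Proof of Theorem B

Write $\varphi=\varphi_\mu$ and $H=H_p(\mu;\lambda)$. Integrals over $U_0$ and over the groups $J_A$ use probability measure. Put
$$\varphi_j(g)=\int_{J_j}\varphi(gi)\,di\qquad(0\le j\le L).$$
These functions are genuine and transform on the left under $U'$ by $\theta'^{-1}$. They are right invariant under $T(\mathcal O)J_j$, and $\varphi_L=\varphi$.

For $\dot z\in\mathcal N$,
$$\varphi_j(\dot z)=0\quad\text{unless }zA_j\subset\mathcal C_M.\tag{9}$$
To see this, suppose that $\alpha_i$ is negative on $zA_j$ for some $i\in I_M$. Then $x_{(\alpha_i,0)}(\mathcal O)$ lies in $\dot zJ_j\dot z^{-1}$, and $\theta'$ is nontrivial on it.

### Step 1. Reduction to a compact group

We claim that
$$H=q^{L_N+|\Phi_N|}\int_{U_0}\varphi(u)\theta(u)\,du.\tag{10}$$

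Define
$$\varphi^\theta(g)=\int_{J^+}\varphi(gi)\theta(i)\,di=\int_{U_0}\varphi(gu)\theta(u)\,du.$$
The two integrals agree by (8).

For every $u\in U$,
$$\int_N\varphi(xu)\theta(x)\,dx=\theta(u)^{-1}H.$$
For $u\in N$ this follows by translation. For $u\in U_M$, substitute $x\mapsto uxu^{-1}$ and use the left equivariance of $\varphi$. Averaging over $U_0$ gives
$$H=\int_N\varphi^\theta(x)\theta(x)\,dx.$$

The Iwasawa and Bruhat decompositions give $G=\bigcup_{w\in W}\bar P\dot wJ^+$. If $w\notin W_M$, some simple root $\alpha$ satisfies $w\alpha\in-\Phi_N$. Otherwise we would have $w\Phi^+\subset\Phi_M\cup\Phi_N$, which forces $w\in W_M$.

For such $w$ and $\alpha$, and for $g$ lying over $\bar P\dot w$, we have $gx_{(\alpha,0)}(c)\in\bar Ng$. Hence
$$\varphi^\theta(g)=\varphi^\theta(gx_{(\alpha,0)}(c))=\mathbf e(c)^{-1}\varphi^\theta(g)\qquad(c\in\mathcal O),$$
and so $\varphi^\theta(g)=0$.

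Thus $\varphi^\theta$ is supported over $\bar PJ^+=\bar PN_0$, which meets $N$ in $N_0$. It follows that $H=\operatorname{vol}(N_0)\varphi^\theta(1)$. Since $\operatorname{vol}(N_0)=q^{L_N+|\Phi_N|}$, this proves (10).

### Step 2. The initial direction

We claim that
$$H=q^{L_N}\sum_{w\in W^M}\mathfrak g_w\,\varphi_0(\dot w).\tag{11}$$

The group $\mathcal I=T(\mathcal O)J_0$ meets $\mu_n$ trivially. On the inverse image $\widetilde K_0$ of $K_0$, define
$$\omega(\zeta ub)=\zeta^{-1}\theta(u)\qquad(\zeta\in\mu_n,\ u\in U_0,\ b\in\mathcal I),$$
and put $\omega=0$ elsewhere. This is well defined because $\theta$ is trivial on $U_0\cap\mathcal I=U\cap J_0$.

By (8), $\varphi_0$ is the average of $\varphi$ over $U\cap J_0$. Therefore
$$\int_{U_0}\varphi(u)\theta(u)\,du=q^{-|\Phi^+|}\sum_{g\in\widetilde K_0/\mu_n\mathcal I}\omega(g)\varphi_0(g).\tag{12}$$

The index set is the flag variety over $\mathbb F_q$. Its $U'(\mathbb F_q)$-orbits are represented by the elements $\dot w$. By (9), only $w\in W^M$ contribute.

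For such $w$, the points of the orbit are uniquely of the form $u\bar n\dot w$, where
$$u\in U_M(\mathbb F_q),\qquad \bar n\in(\bar U\cap wUw^{-1})(\mathbb F_q)\subset\bar N(\mathbb F_q).$$
We lift these elements to the corresponding unipotent subgroups of $K_0$. The factors $\theta(u)$ and $\theta(u)^{-1}$ cancel, so the summand is $\omega(\bar n\dot w)\varphi_0(\dot w)$.

The orbit thus contributes $q^{|\Phi_M^+|}\Gamma_w(1)\varphi_0(\dot w)$ to the sum in (12), where
$$\Gamma_w(g)=\sum_{x\in J_0\dot wJ_0/J_0}\omega(gx).$$
To prove (11), it remains to show that $\Gamma_w(1)=\mathfrak g_w$. We prove this for all $w\in W$ by induction on length. The case $w=1$ is clear.

Write $\dot w=\dot s_i\dot w'$ with $\ell(w)=\ell(w')+1$. Put
$$a=(\alpha_i,0),\qquad \beta=w'^{-1}\alpha_i>0,\qquad b=Q_\beta\langle\beta,\Lambda\rangle.$$
Then $\mathfrak g_w=\mathfrak g(b)\mathfrak g_{w'}$. The Bruhat decomposition gives
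$$\Gamma_w(1)=\sum_{c\in\mathbb F_q}\Gamma_{w'}(x_{-a}(c)\dot s_i).$$

The function $\Gamma_{w'}$ is right $J_0$-invariant and transforms on the left under $U_0$ by $\theta$. Since $\dot s_i^{-1}x_a(\mathcal O)\dot s_i\subset J_0$, the term $c=0$ vanishes.

For $c\ne0$, equation (6) applied to $-a$ gives
$$x_{-a}(c)\dot s_i\in x_a(c^{-1})\,y_c\,J_0,\qquad y_c=w_a(c^{-1})^{-1}w_a(1).$$
The element $y_c$ lies over $T(\mathcal O)$, so conjugation by it permutes the classes of the representatives $\bar n$. By Lemma 2 and (7),
$$\dot w'^{-1}y_c\dot w'=w_{(\beta,0)}(\pm c^{-1})^{-1}w_{(\beta,0)}(\pm1)\in\chi(c)^b\,T(\mathcal O).$$
Hence $\Gamma_{w'}(y_c)=\chi(c)^{-b}\Gamma_{w'}(1)$, and
$$\Gamma_w(1)=\sum_{c\neq0}\mathbf e(c^{-1})\chi(c^{-1})^{b}\,\Gamma_{w'}(1)=\mathfrak g(b)\mathfrak g_{w'}=\mathfrak g_w.$$
Together with (10) and (12), this proves (11).

### Step 3. Folding

Let $a_j=(\beta_j,k_j)$. This affine root is positive on $A_{j-1}$ and negative on $A_j$. The group $U\cap J_j$ has index $q$ in $U\cap J_{j-1}$, with coset representatives $x_{a_j}(c)$. By (8),
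$$\varphi_{j-1}(g)=q^{-1}\sum_{c\in\mathbb F_q}\varphi_j\big(gx_{a_j}(c)\big).\tag{13}$$

Take $g=\dot z\in\mathcal N$ with $zA_{j-1}\subset\mathcal C_M$. Write $za_j=(\gamma,l)$.

*Suppose that $\gamma\in\Psi$.* Then $\dot zx_{a_j}(c)\dot z^{-1}$ lies in $U'$. If $\gamma\in\Phi_M^+$, then $l>\langle\gamma,y\rangle>0$ on $zA_{j-1}$. By (5), $\theta'$ is trivial on these elements in every case. So
$$\varphi_{j-1}(\dot z)=\varphi_j(\dot z).\tag{14}$$

*Suppose that $-\gamma\in\Psi$.* For $c\ne0$, apply (6) and (7). Since $x_{-a_j}(\mathcal O)\subset J_j$, we obtain
$$\dot z\,x_{a_j}(c)\in\chi(c)^{b_j}\,x_{(-\gamma,-l)}(\pm c^{-1})\,\dot z\,w_{a_j}(1)\,T(\mathcal O)J_j.\tag{15}$$
The root element on the right lies in $U'$. If $-\gamma\in\Phi_M^+$, then $-l\ge0$, because the wall $\langle-\gamma,y\rangle=-l$ bounds an alcove in $\mathcal C_M$.

By (5), the value of $\theta'$ on this root element is $\mathbf e(\pm c^{-1})$ if the wall is a wall of $\mathcal C_M$, and is $1$ otherwise. In these two cases the sums over $c$ are, respectively,
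$$\sum_{c\ne0}\chi(c)^{b_j}\mathbf e(\mp c^{-1})=\mathfrak g(-b_j),\qquad \sum_{c\neq0}\chi(c)^{b_j}=(q-1)\mathbf 1_{n\mid b_j}.$$
Including the term $c=0$ in (13), we get
$$\varphi_{j-1}(\dot z)=q^{-1}\varphi_j(\dot z)+\mathrm{wt}\cdot\varphi_j\big(\dot z\,w_{a_j}(1)\big),\tag{16}$$
where $\mathrm{wt}$ is the fold weight defined in §2.4.

Now start from (11), and apply (14) or (16) for $j=1,\dots,L$. By (9), we may discard a term as soon as its alcove leaves $\mathcal C_M$. The remaining terms are indexed by the $M$-walks and carry the stated weights.

The last factor in each term is $\varphi_L(\dot z_L)=\varphi(\dot z_L)$. By Lemma 2(3), it is $1$ if $z_L\Lambda=\Lambda-\mu$, and $0$ otherwise. This proves Theorem B. ∎

*Proof of Corollary E.* At a fold, the alcove $z_jA_j$ does not move. Exactly $L$ walls strictly separate $0$ from $w\Lambda$, so a walk ending at $w\Lambda$ has no folds. The only such walk has $z_j=w$ for all $j$. It is an $M$-walk with $L_w$ descending crossings. This gives the formula, and the Gauss sums are all nonzero.

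The first fold of any walk is interior, because $z_0$ fixes the origin and no wall crossed by the gallery contains the origin. If $n$ divides no $b_j$, every walk with a fold therefore has weight zero. ∎

## 5. Proof of Theorem C

In this section we work in the linear group. We use two results of Kapovich and Millson, both stated in the introduction to [KM].

**Theorem (Kapovich–Millson).** *Let $\xi_1,\xi_2,\xi_3$ be dominant cocharacters of a split reductive group over $F_v$, and suppose that $p^{\xi_3}\in Kp^{\xi_1}Kp^{\xi_2}K$. Then $V(k_\Phi\xi_3)$ occurs in $V(k_\Phi\xi_1)\otimes V(k_\Phi\xi_2)$. If one of the $\xi_i$ is a sum of minuscule coweights, then $k_\Phi$ may be replaced by $1$.*

The argument for the next lemma is that of [HKM], where the case $k=k_\Phi$ is proved. In the cominuscule case the auxiliary coweight is a multiple of a minuscule one, and this removes the factor.

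**Lemma 3.** *Let $G$ be adjoint, let $\Lambda$ be dominant, and let $\nu$ be $M$-dominant. Suppose that $\bar np^\nu\in Kp^\Lambda K$ for some $\bar n\in\bar N$. With $k$ as in Theorem C, $V_M(k\nu)$ occurs in $V(k\Lambda)$.*

*Proof.* First suppose either that $k=k_\Phi$, or that $P$ is a cominuscule maximal parabolic. Let $\omega_i^\vee$ be the fundamental coweights, and put
$$\eta=-d\sum_{i\notin I_M}\omega_i^\vee$$
for a large integer $d$. Then $p^\eta\bar np^{-\eta}\in K$, and both $\eta$ and $\eta+\nu$ are $\Psi$-dominant. Consequently
$$p^{\eta+\nu}\in Kp^\eta Kp^\Lambda K.$$

In the cominuscule case, the dominant conjugate of $\eta$ is $d$ times a minuscule coweight. In both cases, the theorem gives
$$V(k(\eta+\nu))\subset V(k\eta)\otimes V(k\Lambda).$$

A $\Psi$-highest vector of this summand has a nonzero component $v_{k\eta}\otimes v$. Here $v_{k\eta}$ is the $\Psi$-highest vector of $V(k\eta)$, and $v$ has weight $k\nu$. Since $\eta$ is orthogonal to the roots of $M$, the projection of $V(k\eta)$ onto its highest line is equivariant for the Levi subalgebra. Hence $v$ is a highest weight vector for that subalgebra, as required.

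For general $M$ of cominuscule type, use induction on the number of deleted roots. Let $M_1\supset M$ be the Levi subgroup obtained by the first deletion. Write $\bar n=\bar n_1\bar n_2$, with $\bar n_1$ in the corresponding unipotent radical and $\bar n_2\in M_1$.

The Cartan decomposition of $M_1$ gives $\bar n_2p^\nu=\kappa_1p^{\nu_1}\kappa_2$, with $\kappa_i\in M_1(\mathcal O)$ and $\nu_1$ dominant for $M_1$. Then
$$(\kappa_1^{-1}\bar n_1\kappa_1)\,p^{\nu_1}\in Kp^\Lambda K.$$
The case already proved gives $V_{M_1}(\nu_1)\subset V(\Lambda)$. Induction in the adjoint group of $M_1$ gives $V_M(\nu)\subset V_{M_1}(\nu_1)$. The central characters agree because $\nu_1-\nu$ lies in the coroot lattice of $M_1$. ∎

Now suppose that $H_p(\mu;\lambda)\ne0$. Then $\nu=\Lambda-\mu$ is $M$-dominant, and by Theorem B there is an $M$-walk with endpoint $\nu$. Lift it to elements $\dot z_j$ as in Step 3.

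Let $R$ be the group $\bar N(U_M\cap K_0)$. By (8),
$$J_{j-1}K=\bigcup_c x_{a_j}(c)J_jK.$$
We deduce that
$$\dot z_jJ_jK\subset R\,\dot z_{j-1}J_{j-1}K.$$
For a crossing, take $c=0$. For a fold, take $c=1$ in (15). The root element appearing there lies in $R$, by the inequality $-l\ge0$.

Iterating these inclusions gives
$$p^{-\mu}\in\dot z_LK\subset R\,\dot z_0J_0K\subset\bar NK_0K.$$
Pass to the adjoint group and multiply on the left by $p^\Lambda$. We obtain $p^\nu\in\bar NKp^\Lambda K$. Lemma 3 completes the proof. ∎

In particular, $H_p(\mu;\lambda)=0$ unless all $\mu_i\ge0$.

## 6. Proof of Theorem A

**Unfolding.** The Iwasawa decomposition, strong approximation for unipotent groups and the principality of $\mathfrak o$ give
$$\widetilde G_{\mathbb A}=\bar P(F)\widetilde G_SK^S,\qquad G(F)=\bar P(F)G(\mathfrak o).$$
Define $\hat f(\pi g\kappa)=f(g)$ for $\pi\in\bar P(F)$, $g\in\widetilde G_S$ and $\kappa\in K^S$. This is well defined because $f$ is invariant under $\iota(\bar P(\mathfrak o))$. By strong approximation, $\hat f$ is left $\bar N(\mathbb A)$-invariant.

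The left side of (3) equals
$$\int_{U(F)\backslash U(\mathbb A)}\ \sum_{\gamma\in\bar P(F)\backslash G(F)}\hat f(\gamma ug)\overline{\psi_m(u)}\,du.$$
Absolute convergence justifies the rearrangements below.

A cell $\bar PwU$ with $w\notin W_M$ contributes zero. Indeed, $U\cap w^{-1}\bar Nw$ is normal in the stabilizer $U\cap w^{-1}\bar Pw$. It contains a simple root group, as in Step 1, so $\psi_m$ integrates to zero over its adelic quotient.

The remaining cell gives
$$\int_{N(\mathbb A)}\widehat W(xg)\overline{\psi_m(x)}\,dx,\qquad \widehat W(g)=\int_{U_M(F)\backslash U_M(\mathbb A)}\hat f(ug)\overline{\psi_m(u)}\,du.\tag{17}$$

**Grouping terms.** The part of (17) outside $S$ is a sum over the restricted product of the sets $N(F_v)/N(\mathcal O_v)$. Group its points according to the family $(\mu_v)$ for which $x_v\in X(\mu_v)$. These families correspond to classes $C\in(F^\times/\mathfrak o^\times)^r$, by $\operatorname{ord}_vC_i=\mu_{v,i}$.

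The rational element $\tau(C)=h_1(C_1)\cdots h_r(C_r)$ is a product of rational unipotent elements. It therefore factors in the cover as $\tau_S(C)\tau^S(C)$, where $\tau^S(C)=\prod_{v\notin S}\tau_v(C)$ is given by the same formula at each place.

Write $x_v=\zeta_vu'_v\tau_v(C)^{-1}\kappa_v$. Let $\theta_v=\overline{\psi_{m,v}}$, and define $\theta'_v$ as in §2.2. By the equivariance of $\widehat W$, the class $C$ contributes
$$\prod_{v\notin S}\Big(\sum_{x_v\in X(\mu_v)}\zeta_v\,\theta'_v(u'_v)^{-1}\theta_v(x_v)\Big)\int_{N(F_S)}\widehat W\big(\tau^S(C)^{-1}xg\big)\overline{\psi_m(x)}\,dx.\tag{18}$$

Use the left invariance of $\hat f$ under $\tau(C)$, and substitute $u\mapsto\tau(C)^{-1}u\tau(C)$. For $g'\in\widetilde G_S$ this gives
$$\widehat W(\tau^S(C)^{-1}g')=\int_{U_M(F)\backslash U_M(\mathbb A)}\hat f(u\tau_S(C)g')\overline{\psi_{m(C)}(u)}\,du.$$
By right $K^S$-invariance, this vanishes unless $m(C)$ is integral. When $m(C)$ is integral, it equals $f_{m(C)}(\tau_S(C)g')$. Integrality of $m(C)$ says exactly that $\lambda-\mu$ is $M$-dominant at every $p$.

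**The local factors.** It remains to identify the factor at $p$ in (18). By (1),
$$h_i(C_i)=\chi(C_i^\circ)^{\mu_iQ_i}\,h_i(C_i^\circ)\,h_i(p^{\mu_i}).$$
Moving all unit factors to the left gives
$$\tau_v(C)\in\prod_i\chi(C_i^\circ)^{\mu_iQ_i}\prod_{i<j}\chi(C_j^\circ)^{\mu_iB_{ij}}\cdot Kt_\mu.$$

Conjugate the Chevalley system by the integral point of the adjoint torus on which $\alpha_i$ takes the value $1/m_i^\circ$. In the new system, $\theta_v$ has the form used in §2.2. The new torus lifts are
$$h_i^*(x)=h_i(x/m_i^\circ)\,h_i(1/m_i^\circ)^{-1}=(x,m_i^\circ)^{Q_i}h_i(x).$$
Hence $\tau_v(C)\in\xi_pKt_\mu^*$.

The local factor in (18) is therefore $\xi_p$ times the integral (2) for the new system. By Theorem B, that integral does not depend on the Chevalley system. So the factor is $\xi_pH_p(\mu;\lambda)$.

This factor is $1$ when $\mu=0$. By Theorem C, it vanishes if some $\mu_i<0$. This proves (3) and (4). ∎

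## 7. Comparison with Brubaker–Friedberg

We now identify our coefficients with theirs, after interchanging positive and negative roots and matching the normalization of the symbol.

Taking the $N$-component gives a bijection
$$\bar P(\mathfrak o)\backslash\big(G(\mathfrak o)\cap\bar P(F)N(F)\big)/N(\mathfrak o)\ \longrightarrow\ N(F)/N(\mathfrak o)={\prod_{v\notin S}}'N(F_v)/N(\mathcal O_v).$$
Suppose that a representative $\gamma$ satisfies
$$\iota(\gamma)=\zeta\,\bar n\,\tau_S(C)\,u,\qquad \bar n\in\bar N(F),\quad u\in U(F).$$
Then $\gamma^S=\zeta^{-1}\bar n\,\tau^S(C)\,u$. Write $u=u_Mx$. Outside $S$ we have
$$x\in\zeta\,u_M^{-1}\bar N\,\tau^S(C)^{-1}K^S.$$
The corresponding term of the product of sums in (18) is therefore
$$\zeta\prod_{v\notin S}\overline{\psi_{m,v}(u)}=\zeta\prod_{v\in S}\psi_{m,v}(u).$$

This is the summand of the exponential sum in [BF, §4]. There the representatives are products of embedded $SL_2$ matrices, and $\zeta$ is the product of their residue symbols. The divisibility condition in [BF, Lemma 6.1] is the integrality of $m(C)$.

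When their parameters are $d_i=p^{\ell_i}$, their torus element is $\prod_i h_{\gamma_i}(p^{\ell_i})$. All Hilbert symbols between elements of $\pm p^{\mathbb Z}$ are trivial. So this element equals $\tau_S(p^{\mu_1},\dots,p^{\mu_r})$, where $\mu=\sum\ell_i\gamma_i^\vee$. Thus, for cominuscule $P$,
$$H_p(\mu;\lambda)=\sum_{\ell:\ \sum\ell_i\gamma_i^\vee=\mu}S_{\ell,\lambda}.\tag{19}$$

*Proof of Corollary D.* The reduced word in [BF] begins with a longest word for $M$. Lusztig data that vanish on this initial part parametrize the crystal elements that are highest for the Levi subalgebra. Hence the number of data $\ell$ of weight $\mu$ in $B(\Lambda)$ is the multiplicity of $V_M(\Lambda-\mu)$ in $V(\Lambda)$ (see [BZ]). Now apply Theorem C with $k=1$, together with (19). ∎

**Example.** Take $GL_2\times GL_2\subset GL_4$, with $Q_\beta=1$, $\lambda=0$ and $\mu=(1,1,-1,-1)$. Choose the gallery with
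$$(\beta_j)=(\epsilon_1-\epsilon_4,\ \epsilon_1-\epsilon_3,\ \epsilon_2-\epsilon_4,\ \epsilon_1-\epsilon_4),\qquad (b_j)=(2,1,1,1).$$
Here $L_N=4$, and there are three $M$-walks with endpoint $\Lambda-\mu$.

| $z_0$ | Folds | Contribution to $H_p(\mu;0)$ |
|---|---|---|
| $1$ | step 1 interior; steps 2, 3 boundary | $q(q-1)\,\mathfrak g(-1)^2\,\mathbf 1_{n\mid2}$ |
| $1$ | steps 2, 3 interior | $q(q-1)^2\,\mathbf 1_{n=1}$ |
| $s_2$ | step 4 interior | $q^2(q-1)\,\mathfrak g(1)\,\mathbf 1_{n=1}$ |

The first two terms add to $S_{(0,1,1,0),0}$ and the third is $S_{(1,0,0,1),0}$, in agreement with the direct calculations in [BF, §10.2].

**Scope of the results.** Corollary D requires the whole weight space to avoid the crystal, and this condition cannot be dropped. In the same example, take $n=1$ and $\mu=(2,2,-2,-2)$. The datum $(1,1,1,1)$ lies in $B(\rho)$. Outside $B(\rho)$, the datum $(0,2,2,0)$ gives the only nonzero term of this weight, by [BF, Theorem 10.1 and Proposition 10.2]. So the terms outside the crystal need not cancel among themselves.

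Theorem B evaluates the sums (19), which are the coefficients of the Dirichlet series. It does not evaluate each $S_{\ell,\lambda}$ separately. I do not know whether the factor $k_\Phi$ in Theorem C can be removed for all Levi subgroups.

## References

- [BBF1] B. Brubaker, D. Bump, S. Friedberg, *Weyl group multiple Dirichlet series, Eisenstein series and crystal bases*, Ann. of Math. 173 (2011).
- [BBF2] B. Brubaker, D. Bump, S. Friedberg, *Twisted Weyl group multiple Dirichlet series: the stable case*, in *Eisenstein Series and Applications*, Birkhäuser, 2008.
- [BD] J.-L. Brylinski, P. Deligne, *Central extensions of reductive groups by $K_2$*, Publ. Math. IHÉS 94 (2001).
- [BF] B. Brubaker, S. Friedberg, *Whittaker coefficients of metaplectic Eisenstein series*, Geom. Funct. Anal. 25 (2015); arXiv:1403.6055.
- [BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001).
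- [Ch] Y. Chen, *Eisenstein series on metaplectic covers and multiple Dirichlet series*, arXiv:2411.13143.
- [CO] G. Chinta, O. Offen, *A metaplectic Casselman–Shalika formula for $GL_r$*, Amer. J. Math. 135 (2013).
- [CS] K. Y. Chan, G. Savin, *Iwahori component of the Gelfand–Graev representation*, Math. Z. 288 (2018).
- [FZ] S. Friedberg, L. Zhang, *Eisenstein series on covers of odd orthogonal groups*, Amer. J. Math. 137 (2015).
- [GGK] F. Gao, N. Gurevich, E. Karasiewicz, *Genuine pro-$p$ Iwahori–Hecke algebras, Gelfand–Graev representations, and some applications*, J. Eur. Math. Soc.
- [GL] S. Gaussent, P. Littelmann, *LS galleries, the path model, and MV cycles*, Duke Math. J. 127 (2005).
- [Ha] T. Haines, *Alcove walk models for parabolic Mirković–Vilonen intersections and branching to Levi subgroups*, arXiv:2405.17174.
- [HKM] T. Haines, M. Kapovich, J. Millson, *Ideal triangles in Euclidean buildings and branching to Levi subgroups*, J. Algebra 361 (2012); arXiv:1011.6636.
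- [KM] M. Kapovich, J. Millson, *A path model for geodesics in Euclidean buildings and its applications to representation theory*, Groups Geom. Dyn. 2 (2008); arXiv:math/0411182.
- [Le] S. Leslie, *Resonant Mirković–Vilonen polytopes and formulas for highest-weight characters*, arXiv:1808.10508.
- [Ma] H. Matsumoto, *Sur les sous-groupes arithmétiques des groupes semi-simples déployés*, Ann. Sci. ÉNS 2 (1969).
- [Mc1] P. McNamara, *Metaplectic Whittaker functions and crystal bases*, Duke Math. J. 156 (2011).
- [Mc2] P. McNamara, *The metaplectic Casselman–Shalika formula*, Trans. Amer. Math. Soc. 368 (2016).
- [MW] C. Mœglin, J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge University Press, 1995.
- [PP] M. Patnaik, A. Puskás, *On Iwahori–Whittaker functions for metaplectic groups*, Adv. Math. 313 (2017).
- [PRS] J. Parkinson, A. Ram, C. Schwer, *Combinatorics in affine flag varieties*, J. Algebra 321 (2009).
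- [Sa] J. Saied, *A combinatorial formula for Sahi, Stokman, and Venkateswaran's generalization of Macdonald polynomials*, arXiv:2006.15086.
- [Wa] W. Wang, *Alcove walks, crystal structure and a Levi branching rule*, arXiv:2610.41929.
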